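\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Sharp conditions for the Loewner-Nirenberg phenomenon]{Sharp conditions for the Loewner-Nirenberg phenomenon for Ricci flow on rotationally symmetric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the normalized Ricci flow on a ball of dimension $n\geq3$ with prescribed boundary mean curvature $\eta(t)$, starting from any rotationally symmetric metric without minimal hyperspheres. When $\liminf\eta>n-1$, we give a necessary and sufficient condition for convergence to a complete hyperbolic metric on a concentric ball, and we show that the convergence is exponential. This ball is the whole interior if $\eta$ has a finite limit or does not decrease too fast, but it can be strictly smaller for periodic $\eta$. We also classify the solutions with convergent or non-decreasing data, and we find the sharp rate at which $\eta$ may approach $n-1$.
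\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Ha} is a natural tool for producing Einstein metrics. For the Einstein constant $-(n-1)$ one uses the normalized flow
\begin{align}\label{NRF}
\frac{\partial}{\partial t}g=-2(\Ric_g+(n-1)g).
\end{align}
It is equivalent to the Ricci flow $\tilde g(\tau)=e^{2(n-1)t}g(t)$, where $1+2(n-1)\tau=e^{2(n-1)t}$. The stability of hyperbolic space and of asymptotically hyperbolic Einstein metrics under \eqref{NRF} is studied in \cite{LY,SSS,QSW}. In rotational symmetry, Bahuaud and Woolgar \cite{BW} proved convergence to $\mathbb H^n$ for asymptotically hyperbolic initial metrics that are negatively curved on the planes tangent to the orbits.

Boundary value problems for the Ricci flow are treated in \cite{Sh,Pu,Gi,Ch}. We use that of Gianniotis \cite{Gi}, which prescribes the mean curvature and the conformal class of the boundary. On the closed ball $\overline M=\overline{B_{r_0}}\subseteq\mathbb R^n$, with interior $M$, we supplement \eqref{NRF} by
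\begin{align}\label{BC}
H(g)=\eta(t),\quad [g^T]=[g_{\mathbb S^{n-1}}]\quad\text{on }\partial M,\qquad g|_{t=0}=g_0 .
\end{align}

On the elliptic side, Loewner and Nirenberg \cite{LN} constructed complete conformal metrics of constant negative scalar curvature on bounded domains; see also \cite{AM}. G. Li \cite{Li1} proposed to reach complete Einstein metrics by solving \eqref{NRF}--\eqref{BC}. He asked the following for the hyperbolic metric $g_0=g_{-1}=dr^2+\sinh^2(r)g_{\mathbb S^{n-1}}$.

\begin{question}\label{Q}
For which $\eta$ does the solution exist for all time and converge, locally uniformly in $M$, to a complete hyperbolic metric?
\end{question}

He proved in \cite[Theorem 1.2]{Li1} that this happens if $\eta$ is non-decreasing and $\eta'>0$ on some interval $(0,t_0)$. In \cite[Theorem 1.1]{Li2} he treated $g_0=\lambda g_{-1}$, whose homothetic evolution $\xi(t)g_{-1}$ has boundary mean curvature
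\[
\eta_\lambda(t)=(n-1)\,\xi(t)^{-1/2}\coth r_0,\qquad \xi(t)=1+(\lambda-1)e^{-2(n-1)t}.
\]
There $\eta-\eta_\lambda$ is required to be non-decreasing, and to satisfy further differential inequalities if $\lambda>1$. Both proofs rest on curvature inequalities that depend on the constant curvature of $g_0$ and on the monotonicity of the data.

We allow general initial metrics and non-monotone data. Call $(g_0,\eta)$ \emph{admissible} if the following hold.
\begin{itemize}
\item $g_0$ is smooth and rotationally symmetric, and no sphere $\partial B_r$, $0<r\leq r_0$, is minimal.
\item $\eta$ is smooth and positive on $[0,\infty)$, and its Taylor series at $t=0$ is the one formally determined by $g_0$ and \eqref{NRF}.
\end{itemize}
The solution then exists on a maximal interval $[0,T)$ and has the form
\[
g(t)=a(r,t)^2dr^2+b(r,t)^2g_{\mathbb S^{n-1}}.
\]
Let $\sigma$ be the $g(t)$-distance to $\partial M$. We define the \emph{inner radius}
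\[
R(t)=\min_{\overline M}\,(\sigma+\arsinh b)>0,
\]
which equals $r_0$ for $g_{-1}$. We say that the solution has the \emph{L-N property on $B_{r_*}$} if $T=\infty$ and $g(t)$ converges in $C^\infty_{loc}(B_{r_*})$ to a complete hyperbolic metric on $B_{r_*}$. Our main theorem is the following.

\begin{thm}\label{thm_main}
Let $n\geq3$, let $(g_0,\eta)$ be admissible, and assume $\underline\eta:=\liminf_{t\to\infty}\eta>n-1$. The solution has the L-N property on $B_{r_*}$ for some $r_*\in(0,r_0]$ if and only if
\begin{align}\label{E}
\inf_{t\geq t_0}\eta(t)>(n-1)\coth R(t_0)\quad\text{for some }t_0\in[0,T).
\end{align}
In this case the convergence is exponentially fast, and $b(r,t)\to\infty$ for $r\geq r_*$. Moreover, $r_*=r_0$ if either
\begin{align}\label{S}
\eta'\geq-\frac{\eta\,(\eta^2-(n-1)^2)}{n-1}\quad\text{for all large }t,
\end{align}
or $\overline\eta:=\limsup_{t\to\infty}\eta$ satisfies
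\begin{align}\label{P}
\overline\eta-\underline\eta<1-\frac{n-1}{\overline\eta}.
\end{align}
\end{thm}

Condition \eqref{S} holds if $\eta$ is eventually non-decreasing, and \eqref{P} holds if $\eta$ has a finite limit. For every $g_0$ as above, \eqref{E} holds whenever $\eta$ climbs quickly to a level depending only on $g_0$ and stays above it (Lemma \ref{lem_every}). For geodesic balls, \eqref{E} follows from a pointwise inequality on the data.

\begin{thm}\label{thm_ball}
Let $n\geq3$, $\lambda>0$, $g_0=\lambda g_{-1}$, and let $\eta\not\equiv\eta_\lambda$ be admissible.
\begin{enumerate}
\item If $\eta\geq\eta_\lambda$, then \eqref{E} holds. Hence the solution has the L-N property on some $B_{r_*}$, and on $M$ under \eqref{S} or \eqref{P}.
\item If $\eta\leq\eta_\lambda$, then $T<\infty$.
\item For $\lambda=1$ and every $r_0>0$, there is an admissible periodic $\eta\geq\eta(0)$ for which $r_*<r_0$.
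\end{enumerate}
\end{thm}

The data of \cite{Li1,Li2} for $n\geq3$ satisfy $\eta\geq\eta_\lambda$ and \eqref{S}, so (1) extends both theorems quoted above (see Remark \ref{rem_reg} on regularity). It is natural to expect that $\eta\geq\eta(0)$, $\eta\not\equiv\eta(0)$ suffices in Question \ref{Q}. Part (3) disproves this, since a whole collar of $\partial M$ can be carried off to infinity.

Next we classify the solutions. Let $S(t)$ be the distance from the origin to $\partial M$, and let $\beta(t)=b(r_0,t)$.

\begin{thm}\label{thm_tri}
Let $n\geq3$ and let $(g_0,\eta)$ be admissible. Assume $\eta\to\eta_\infty\in(n-1,\infty]$, and that $\eta$ is eventually non-decreasing if $\eta_\infty=\infty$. Define $R_\infty\geq0$ by $(n-1)\coth R_\infty=\eta_\infty$. Then exactly one of the following holds.
\begin{enumerate}
\item $T<\infty$ and $\beta(t)\to0$ as $t\to T$.
\item $T=\infty$, $S\to R_\infty$ and $\beta\to\sinh R_\infty$. If $\eta_\infty<\infty$, then $b$, as a function of the distance to the origin, converges in $C^1$ to the warping function of the geodesic $R_\infty$-ball in $\mathbb H^n$.
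\item The solution has the L-N property on $M$, with exponential convergence.
\end{enumerate}
\end{thm}

In the borderline case $\eta\to n-1$ there is a sharp threshold.

\begin{thm}\label{thm_crit}
Let $n\geq3$ and $c_n=\Big(3+\sqrt{\frac{n+7}{n-1}}\Big)^{-1}$.
\begin{enumerate}
\item If $(g_0,\eta)$ is admissible and $\eta\leq n-1+c_n/t$ for all large $t$, then $T<\infty$.
\item For every $c>c_n$ and every $g_0$ as above, there is an admissible $\eta$, equal to $n-1+c/t$ for large $t$, such that the solution has the L-N property on $M$.
\end{enumerate}
\end{thm}

In Section \ref{sec3} we replace the sign conditions of \cite{Li1,Li2} by an explicit lower barrier and a differential inequality for $R$. In Section \ref{sec4} we prove convergence on $B_{r_*}$, and in Section \ref{sec5} we show that $r_*=r_0$ under \eqref{S} or \eqref{P}. Sections \ref{sec6} and \ref{sec7} contain the proofs of the remaining theorems.

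The area radius gauge used below is that of Oliynyk and Woolgar \cite{OW} and of \cite{BW}, where it is also shown that minimal hyperspheres do not form in the complete case. The equation \eqref{eqW} for the difference of the sectional curvatures, and the idea of bounding $b$ through a lower bound for $a/b$, are taken from \cite{Li1}. We do not treat data without rotational symmetry, and we do not characterize the oscillating data for which $r_*=r_0$.

Throughout, $n\geq3$, $m=n-1$, $\kappa=\eta/m$, and the data are admissible. The letters $C$, $c'$ denote positive constants that may change from line to line.

\section{Preliminaries}

We use the following result, transferred to \eqref{NRF} by the change of variables above.

\begin{thm}[{\cite[Theorems 1.2--1.4]{Gi}}]\label{thm_Gi}
For admissible data, \eqref{NRF}--\eqref{BC} has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then $\sup_{M}|Rm|+\sup_{\partial M}|\mathrm{II}|$ is unbounded on $[0,T)$.
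\end{thm}

By uniqueness, the solution is rotationally symmetric.

\begin{Remark}\label{rem_reg}
Smoothness of $\eta$ is assumed only in order to quote Theorem \ref{thm_Gi}. Our estimates involve no derivative of $\eta$ beyond the first, and they apply equally to the solutions with $C^k$ data considered in \cite{Li1,Li2}.
\end{Remark}

Let $s$ be the distance to the origin, so that $\partial_s=a^{-1}\partial_r$ and $\sigma=S-s$. As in \cite{AK}, the sectional curvatures are $K=-b_{ss}/b$ and $L=(1-b_s^2)/b^2$. Put
\[
h=\frac{b_s}{b},\qquad \ell=\arsinh b,\qquad h_0=\coth\ell=\sqrt{1+b^{-2}},
\]
\[
z=-1-L=h^2-h_0^2,\qquad W=L-K .
\]
The functions $z$ and $W$ are smooth on $\overline M$, and $W$ vanishes at the origin. A subscript $\partial$ denotes a boundary value. Thus $h_\partial=\kappa$ and $z_\partial=\kappa^2-1-\beta^{-2}$. We have
\begin{align}\label{spat}
z_s=2hW,\qquad h_s=W-b^{-2},\qquad \ell_s=h/h_0 .
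\end{align}
The flow \eqref{NRF} reads
\begin{align}\label{ab}
\partial_t\log a=m(z+W)=m(h_s+h^2-1),\qquad\partial_t\log b=mz+W,
\end{align}
and hence
\begin{align}\label{ratio}
\partial_t\log\frac ab=(m-1)W,\qquad \partial_t\log\frac a{b^m}=-m(m-1)z .
\end{align}
Since $[\partial_t,\partial_s]=-m(z+W)\partial_s$, we get $h_t=W_s+mh(W-z)$. In particular,
\begin{align}\label{Robin}
W_s+m\kappa W=\kappa'+m\kappa z_\partial\quad\text{on }\partial M.
\end{align}
Let $\Box=\partial_t-\Delta$, which is $\partial_t-\partial_s^2-mh\partial_s$ on radial functions. The formula for $h_t$, together with \eqref{spat} and \eqref{ab}, gives
\begin{align}
\Box b&=-b\,(h^2+(m-1)b^{-2}+m),\label{eqb}\\
\Box h&=2(m-1)b^{-2}h+mh(1-h^2),\label{eqh}\\
\Box z&=4b^{-2}W-2W^2-2mz(1+z),\label{eqz}\\
\Box W&=-2(m+2mz+nb^{-2})W.\label{eqW}
\end{align}
Where $b_s>0$, the term $4b^{-2}W=2z_s/(bb_s)$ is a drift term. At the origin it equals $2z_{ss}$. So the maximum principle applies to \eqref{eqz} on all of $M$.

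Integrating the first equation in \eqref{ab}, and using $(h_0)_s=-b^{-2}h/h_0$, we obtain
\begin{align}
\sigma_t&=m(\kappa-h)+m\int_0^\sigma(h^2-1)\,d\sigma,\label{sigmat}\\
s_t&=m(h-h_0)+m\int_0^s(h-h_0)(h+h_0^{-1})\,ds.\label{st}
\end{align}
Note that $\Box\sigma=\sigma_t+mh$ and $\Box s=s_t-mh$. For $h>0$, both $h-h_0$ and the integrand in \eqref{st} are products of $z$ with a factor in $(0,1]$.

As long as $b_s>0$, we may use $\rho=b$ as a coordinate, with $ds=d\rho/(\rho h)$ and $W=\frac12\rho z_\rho$. As a function of $(\rho,t)$, $w=1+z$ satisfies
\begin{align}\label{eqw}
w_t=\mathcal N(w):=(1+\rho^2w)w_{\rho\rho}+\Big(\frac{m+2}\rho+(m+w)\rho\Big)w_\rho-\frac{\rho^2w_\rho^2}2+2mw(1-w),
\end{align}
where $1+\rho^2w=b_s^2$. This is a nonsingular parabolic equation for a radial function on $\{|x|\leq\beta(t)\}\subseteq\mathbb R^{n+2}$, so the comparison principle holds for it.

Finally, for $k\geq2$ let $\Phi_k=\int_0^Sb^k\,ds$, and let $\langle\cdot\rangle$ be the average with respect to $b^kds$. By \eqref{ab} and an integration by parts of the term containing $h_s$,
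\begin{align}\label{Phi1}
\Phi_k'=(k+m)\kappa\beta^k-\int_0^Sb^k\big[(k^2-m)h^2+m(k+1)+k(m-1)b^{-2}\big]ds.
\end{align}
Since $\beta^k=k\int_0^S b^kh\,ds$, this can be written as
\begin{align}\label{Phi2}
\begin{split}
(\log\Phi_k)'&=\langle q(h)\rangle-k(m-1)\langle b^{-2}\rangle,\\
q(h)&=k(k+m)\kappa h-(k^2-m)h^2-m(k+1).
\end{split}
\end{align}
If $-\frac34\leq z\leq C$, then $\frac12\leq h\leq C+\rho^{-1}$. If in addition $k>2$ and $\beta\geq1$, integration in $\rho$ gives
\begin{align}\label{Phi3}
C^{-1}\beta^k\leq\Phi_k\leq C\beta^k,\qquad\langle b^{-2}\rangle\leq C\beta^{-2}.
\end{align}

\section{Preserving lower bounds along the normalized Ricci flow}\label{sec3}

In this section we bound the curvature and the inner radius, and we show that \eqref{E} implies long-time existence.

\begin{lem}\label{lem_low}
We have $b_s>0$ on $\overline M\times[0,T)$. Moreover:
\begin{enumerate}
\item If $T<\infty$ and $\inf\beta>0$, then $z$ is bounded below.
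\item If $z_\partial\geq0$ on $[t_0,t_1)$, then $z\geq-Ce^{-2mt}$ on $\overline M\times[t_0,t_1)$, where $C$ depends only on $t_0$ and $g(t_0)$.
\item If $T=\infty$ and $\liminf z_\partial\geq0$, then $\liminf\min z\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta(t)\in[0,1)$ and $A(t)>0$ satisfy
\[
\theta'\leq2m\theta(1-\theta),\qquad A'=2m(1-2\theta)A.
\]
Put $u=(1+A\rho^2)^{-1}$ and $\underline w=\theta-Au$. Direct computation and $0<u\leq1$ give
\begin{align*}
\mathcal N(\underline w)&=6A^2u^4+4\theta Au\,(3u-2u^2+m-1)+2m\theta(1-\theta)-2mAu^2\\
&\geq2m\theta(1-\theta)-2m(1-2\theta)Au^2\ \geq\ \theta'-A'u^2=\underline w_t .
\end{align*}
So $\underline w$ is a subsolution of \eqref{eqw}. The inequality $w\geq\underline w$ is equivalent to $b_s^2\geq u+\theta\rho^2$. At any fixed time with $b_s>0$, it holds for $A$ large and $\theta$ small.

Take $\theta=0$ and $A=A_0e^{2mt}$. On a bounded time interval with $\inf\beta>0$, we can choose $A_0$ so that $b_s^2\geq u$ holds initially and on $\partial M$, where $b_s=\kappa\beta$. The inequality persists as long as $b_s>0$. Hence $b_s$ never vanishes, and $w\geq-A$. This proves the first assertion and (1).

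For (2), solve $\theta'=2m\theta(1-\theta)$ with $\theta(t_0)>0$ small, and take $A(t_0)$ large. Then $\underline w<1\leq w$ on $\partial M$, and both $1-\theta$ and $A$ are $O(e^{-2mt})$.

For (3), fix $\delta\in(0,\frac12)$ and solve $\theta'=2m\theta(1-\delta-\theta)$, starting at a time after which $z_\partial\geq-\delta$. Then $\theta\nearrow1-\delta$ and $A\to0$.
\end{proof}

For upper bounds we use the following immediate consequence of \eqref{eqz}:
\begin{align}\label{up}
\begin{split}
&\text{if }\zeta(t)\geq0,\ \zeta'\geq-2m\zeta,\text{ and }z\leq\zeta\text{ at time }t_0\text{ and on }\partial M\times[t_0,t_1],\\
&\text{then }z\leq\zeta\text{ on }\overline M\times[t_0,t_1].
\end{split}
\end{align}
Thus $z$ is bounded above in terms of $g_0$ and $\sup\kappa$. If $T=\infty$, then also $\limsup\max z\leq\max\{0,\limsup z_\partial\}$.

We turn to the inner radius. Clearly $R\leq S$ and $\sinh R\leq\beta$. Let
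\[
\Theta(\omega,x)=\sqrt\omega\coth(\sqrt\omega x),\qquad U(t)=\min_{\overline M}(b^2+\sigma^2).
\]
Then $\partial_\omega\Theta>0>\partial_x\Theta$. Also $\frac12R^2\leq U\leq\sinh^2R$, because $\sigma+\ell\leq\sigma+b\leq\sinh(\sigma+\ell)$. The functions $R$ and $U$ are locally Lipschitz. At almost every time, the derivative of each is the time derivative of the minimized function at any minimum point.

\begin{lem}\label{lem_R}
\begin{enumerate}
\item At almost every time at which $\kappa>\coth R$, we have $R'\geq m(\kappa-\coth R)$.
\item If $z\leq\omega-1$ with $\omega\geq1$, then $\Theta(\omega,R)\leq\sqrt{\omega+\beta^{-2}}$, and $U'\geq-C(n,\omega)(1+U)$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $0\leq\sigma<R$ put $\tilde h=\coth(R-\sigma)$ and $F=\log b-\log\sinh(R-\sigma)$. Then $F\geq0$ by the definition of $R$. Also $F_\sigma=\tilde h-h$ and $\tilde h_\sigma=\tilde h^2-1>0$. Integrating by parts,
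\[
\int_0^\sigma(h^2-\tilde h^2)\,d\sigma\geq-2\int_0^\sigma\tilde hF_\sigma\,d\sigma\geq-2\tilde hF .
\]
Since $\int_0^\sigma(\tilde h^2-1)\,d\sigma=\tilde h-\coth R$, formula \eqref{sigmat} gives
\begin{align}\label{key}
\sigma_t\geq m(\kappa-\coth R)+m(\tilde h-h)-2m\tilde hF .
\end{align}
Let $\psi=\sigma+\ell$, so that $\psi_s=h/h_0-1$, and consider a minimum point of $\psi$.

It is not on $\partial M$, since there $\psi_s\leq0$ would give $\kappa\leq h_0=\coth R$.

If it lies in $M\setminus\{0\}$, then $F=0$ and $h=h_0=\tilde h$ at this point. So $z=0$, and $\psi_{ss}\geq0$ gives $z_s\geq0$, that is, $W\geq0$. Hence $\ell_t\geq0$ by \eqref{ab}, and \eqref{key} gives the claim.

If it is the origin, then $R=S$, $\tilde h-h=O(s)$ and $F=O(s^2)$. Letting $s\to0$ in \eqref{key} gives the claim.

(2) Since $b_s^2\leq1+\omega b^2$, the function $\ell^\omega=\omega^{-1/2}\arsinh(\sqrt\omega\,b)$ satisfies $\ell^\omega_s\leq1$. Thus $\sigma+\ell\geq\sigma+\ell^\omega\geq\ell^\omega_\partial$. So $R\geq\ell^\omega_\partial$, which is the first inequality.

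The function $b^2+\sigma^2$ has positive $s$-derivative on $\partial M$ and negative $s$-derivative at the origin. Its minimum therefore lies in $M\setminus\{0\}$. By \eqref{eqb} and \eqref{sigmat},
\[
\Box b^2=-4b_s^2-2(m-1)-2mb^2,\qquad\Box\sigma^2\geq-2m\sigma^2-2 .
\]
Together with $b_s^2\leq1+\omega b^2$, this gives the second inequality.
\end{proof}

\begin{thm}\label{thm_exist}
If $T<\infty$, then $\beta(t)\to0$ as $t\to T$. If \eqref{E} holds, then $T=\infty$, $z_\partial>0$ on $[t_0,\infty)$, and $R(t)\geq\delta t$ for some $\delta>0$ and all large $t$.
\end{thm}

\begin{proof}
Let $T<\infty$, and suppose $\inf\beta>0$. Then $z$ is bounded by Lemma \ref{lem_low} and \eqref{up}, so the coefficient of $W$ on the right of \eqref{eqW} is bounded above. At a positive maximum or a negative minimum of $W(\cdot,t)$ on $\partial M$, \eqref{Robin} gives
\begin{align}\label{Wb}
|W|\leq|z_\partial+\kappa'/(m\kappa)|.
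\end{align}
Since $W$ vanishes at the origin, the maximum principle shows that $W$ is bounded. Then $K$ and $L$ are bounded, contradicting Theorem \ref{thm_Gi}.

Therefore $\liminf\beta=0$, and so $\liminf U=0$. By Lemma \ref{lem_R}(2), $e^{Ct}(1+U)$ is non-decreasing, so $U\to0$. Hence $R\to0$, and $\beta\to0$ by the same lemma.

If \eqref{E} holds, Lemma \ref{lem_R}(1) gives $R'\geq m(\inf_{t\geq t_0}\kappa-\coth R(t_0))>0$ on $[t_0,T)$. The remaining assertions follow from $\beta\geq\sinh R$.
\end{proof}

\begin{lem}\label{lem_every}
For each $g_0$ there are $\kappa_1>\kappa(0)$ and $\tau>0$ with the following property. If $\kappa\leq\kappa_1$ on $[0,t_0]$ and $\kappa\geq\kappa_1$ on $[t_0,\infty)$ for some $t_0\leq\tau$, then \eqref{E} holds at $t_0$.
\end{lem}

\begin{proof}
Choose $\kappa_1>\kappa(0)$ with $\kappa_1^2>1+2/U(0)$. On $[0,t_0]$, the function $z$ is bounded above in terms of $g_0$ and $\kappa_1$. By Lemma \ref{lem_R}(2), for $\tau$ small we have $\beta^2\geq\sinh^2R\geq U\geq U(0)/2$ on $[0,t_0]\cap[0,T)$. Hence $T>t_0$ and $\coth R(t_0)<\kappa_1$.
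\end{proof}

Such $\kappa$ can have any prescribed derivatives at $t=0$. In particular, there are admissible ones with $\kappa=\kappa_1$ on $[t_0,\infty)$.

\section{Locally uniform convergence of the solution on a concentric ball}\label{sec4}

We first pass from decay of $z$ to convergence of the metric in the fixed coordinates.

\begin{lem}\label{lem_conv}
Let $\epsilon(t)=e^{-\gamma t}$ or $\epsilon(t)=t^{-1-\gamma}$, with $\gamma>0$. Suppose that $T=\infty$, that $\beta\to\infty$, and that for every $\rho_1$ we have $|z|\leq C(\rho_1)\epsilon(t)$ on $\{b\leq\rho_1\}$ for large $t$. Then there is $r_*\in(0,r_0]$ such that the solution has the L-N property on $B_{r_*}$, with rate $O(\int_t^\infty\epsilon)$, and $b(r,t)\to\infty$ for $r\geq r_*$.
\end{lem}

\begin{proof}
On a fixed ball of $\mathbb R^{n+2}$ and for large $t$, equation \eqref{eqw} is uniformly parabolic and has the form
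\[
w_t=\operatorname{div}\big(\nabla w+w\,(x\cdot\nabla w)\,x\big)+O(1+|\nabla w|^2).
\]
The interior estimates for bounded solutions of such equations \cite[Chapter V, \S\S1 and 3]{LSU} bound $w$ and $\nabla w$ in H\"older norms. The Schauder estimates then bound all derivatives. So $z$ solves a homogeneous linear equation with uniformly smooth coefficients, and all its derivatives are $O(\epsilon(t))$ on compact sets.

Let $F_t(x)=b(|x|,t)\,x/|x|$. This is a diffeomorphism from $\overline M$ onto the ball of radius $\beta(t)$ in $\mathbb R^n$. We have $g(t)=F_t^*G_t$ and, by \eqref{ab}, $\partial_tF_t=V_t\circ F_t$, where
\[
G_t=\frac{d\rho^2}{1+\rho^2(1+z)}+\rho^2g_{\mathbb S^{n-1}},\qquad V_t(x)=\big(mz+\tfrac12\rho z_\rho\big)x.
\]
In $C^\infty_{loc}(\mathbb R^n)$ we have $V_t=O(\epsilon(t))$ and $G_t=G_\infty+O(\epsilon(t))$, where $G_\infty$ is the complete hyperbolic metric.

Fix $\rho_1$. For $t_1$ large, the trajectories of $V$ that start in $\{|x|\leq\rho_1+1\}$ at time $t_1$ move by less than $1$ afterwards. By Gronwall's inequality, $F_t\circ F_{t_1}^{-1}$ converges on this ball in every $C^j$, at the stated rate. The limit is a radial map with nonvanishing Jacobian, and its image contains $\{|x|\leq\rho_1\}$.

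Since $\rho_1$ is arbitrary and $b$ increases in $r$, the set of $r$ with $\liminf_{t\to\infty}b(r,t)<\infty$ is an interval $[0,r_*)$. It does not contain $r_0$. On $B_{r_*}$ the maps $F_t$ converge to a diffeomorphism $F_\infty$ onto $\mathbb R^n$, and $g(t)\to F_\infty^*G_\infty$.
\end{proof}

\begin{thm}\label{thm_conv}
If \eqref{E} holds, then Lemma \ref{lem_conv} applies with $\epsilon(t)=e^{-\gamma t}$. Conversely, if $\liminf\kappa>1$ and the solution has the L-N property on some $B_{r_*}$, then \eqref{E} holds.
\end{thm}

\begin{proof}
Assume \eqref{E}. By Theorem \ref{thm_exist} and Lemma \ref{lem_low}(2), we have $S\geq R\geq\delta t$ for large $t$, and $z\geq-Ce^{-2mt}$. It remains to bound $z$ from above. As $\kappa$ may be unbounded, we use a barrier of Loewner-Nirenberg type.

Fix $t_1$ large and put $N=\delta t_1$. For $t\geq t_1$ we have $z\geq-1/N\geq-1$. Hence $b_s\geq1$ and $b\geq s$. On $\{s<N\}\subseteq M$, formula \eqref{st} gives $\Box s\geq-mh_0-m\geq-2m-m/s$.

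Let $\mathcal P=\Box-\frac2{bb_s}\partial_s$, so that $\mathcal Pz\leq-2mz(1+z)$. For $0<\alpha\leq1$ put
\[
\varphi=\frac y{(1-y)^2},\qquad y=\frac{\cosh\alpha s}{\cosh\alpha N}.
\]
We have $0\leq y'\leq\alpha y$, $y'/s\leq\alpha^2y$ and $y''=\alpha^2y$. Therefore
\[
-\mathcal P\varphi\leq\varphi''+\Big(2m+\frac{m+2}s\Big)\varphi'\leq\frac{C(n)\,\alpha y}{(1-y)^4},
\qquad\text{while}\quad\varphi(1+\varphi)\geq\frac{3y}{4(1-y)^4}.
\]
For $\alpha=\alpha(n)$ small, $\bar z=\varphi+(e^{2m(t-t_1)}-1)^{-1}$ thus satisfies $\mathcal P\bar z\geq-2m\bar z(1+\bar z)$. It is infinite on the parabolic boundary of $\{s<N,\ t>t_1\}$, so $z\leq\bar z$ in this region. Evaluating at $t=2t_1$ and $s\leq N/2$, we get $z\leq Ce^{-\gamma t}$ on $\{s\leq\delta t/4\}$. This set contains $\{b\leq\delta t/4\}$, which proves the first assertion.

Conversely, assume the L-N property. Given $N$, choose $r_1<r_*$ at distance $N$ from the origin in the limit metric. For $r\geq r_1$ we have $\ell\geq\ell(r_1,t)\to N$. For $r\leq r_1$ we have $\sigma+\ell\geq s(r_1,t)-s+\ell\to N$ uniformly. Thus $R\to\infty$, and \eqref{E} follows from $\liminf\kappa>1$.
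\end{proof}

\section{Completeness of the limit metric on $M$}\label{sec5}

To prove $r_*=r_0$ we must bound $b(r,\cdot)$ for each $r<r_0$. We use the first identity in \eqref{ratio} under \eqref{S}, and the second under \eqref{P}. The second identity involves no derivative of $z$, and it leads to the following criterion.

\begin{lem}\label{lem_comp}
Let $T=\infty$. Let $\zeta(t)$ be a positive constant or a positive multiple of $1/t$, and put $Z(t)=\int_{t_1}^t\zeta$. Suppose that, for some $\nu>m-1$ and all $t\geq t_1$,
\[
-Ce^{-2mt}\leq z\leq\zeta(t),\qquad\log\beta\geq\nu Z-C.
\]
Then the solution has the L-N property on $M$.
\end{lem}

\begin{proof}
After increasing $t_1$, we may assume $\frac12\leq w\leq C$ and $\zeta'\geq-\frac m4\zeta$. By \eqref{eqw}, $z_t\leq\mathcal Lz$ in the coordinate $\rho$, where
\[
\mathcal L=(1+\rho^2w)\partial_\rho^2+\Big(\frac{m+2}\rho+(m+w)\rho\Big)\partial_\rho-2mw.
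\]
For $0<\gamma\leq1$, the function $f=(1+\rho^2)^{\gamma/2}$ satisfies $\mathcal Lf\leq(C\gamma-m)f$. So for $\gamma$ small, $N\zeta e^{-\gamma\nu Z}f$ is a supersolution. For $N$ large it exceeds $\zeta$ at $t=t_1$ and at $\rho=\beta$. Hence
\begin{align}\label{zdecay}
z\leq N\zeta\,e^{-\gamma\nu Z}(1+b^2)^{\gamma/2},
\end{align}
and Lemma \ref{lem_conv} applies.

Let $0<r<r'\leq r_0$. Since $h\geq\frac12$ and $m\geq2$, the second identity in \eqref{ratio} gives
\begin{align}\label{harm}
b(r,t)^{-m}\geq\int_{b(r,t)}^{b(r',t)}\frac{d\rho}{\rho^{m+1}h}
=\int_r^{r'}\frac a{b^m}(x,t_1)\,e^{-m(m-1)\int_{t_1}^tz(x,\tau)d\tau}\,dx .
\end{align}
Taking $r'=r_0$ and using $z\leq\zeta$, we get $b(r,t)\leq C(r)e^{(m-1)Z}$ for every $r<r_0$. Then \eqref{zdecay} gives
\[
z\leq C(r')\,\zeta\,e^{-\gamma(\nu-m+1)Z}\quad\text{on }\overline{B_{r'}},\qquad r'<r_0.
\]
The right side is integrable in time. Using \eqref{harm} again, now with $r'<r_0$, we find that $b(r,\cdot)$ is bounded. Thus $r_*=r_0$.
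\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_conv}, it remains to prove that $r_*=r_0$ under \eqref{E} and one of \eqref{S}, \eqref{P}. Recall that $z\geq-Ce^{-2mt}$ and that $\beta$ grows at least exponentially.

Assume \eqref{S}, that is, $\kappa'\geq-m\kappa(\kappa^2-1)$. Choose $t_1$ and $\gamma\in(0,m]$ so that \eqref{S}, $z\geq-\frac14$ and $\beta^{-2}\leq e^{-\gamma t}$ hold for $t\geq t_1$. Choose $C>1$ so that $W+Ce^{-\gamma t}>0$ at $t=t_1$. We claim that this function stays positive.

A first zero cannot occur at the origin, where $W=0$. It cannot occur elsewhere in $M$, by \eqref{eqW} and $2(m+2mz)\geq\gamma$. At a first zero on $\partial M$, \eqref{Robin} would give $W_s\geq m\kappa(Ce^{-\gamma t}-\beta^{-2})>0$, which is impossible at a minimum. This proves the claim.

By \eqref{ratio}, it follows that $a/b\geq c'(a/b)(\cdot,t_1)$. Therefore, for $0<r<r_0$,
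\[
\frac2{b(r,t)}\geq\int_{b(r,t)}^{\beta}\frac{d\rho}{\rho^2h}=\int_r^{r_0}\frac ab\,dx\geq c'(r)>0,
\]
and so $r_*=r_0$.

Now assume \eqref{P}. With $\underline\kappa=\underline\eta/m$ and $\overline\kappa=\overline\eta/m$, it reads
\begin{align}\label{P2}
m\overline\kappa(\overline\kappa-\underline\kappa)<\overline\kappa-1.
\end{align}
By \eqref{up}, $1-o(1)\leq\sqrt w\leq\overline\kappa+o(1)$. We apply \eqref{Phi2} with $k=m\overline\kappa>2$. Since $h^2=w+b^{-2}$, we have $q(h)\geq q(\sqrt w)-Cb^{-2}$, and $\langle b^{-2}\rangle\to0$ by \eqref{Phi3}.

As $q$ is concave, $\liminf\frac1k(\log\Phi_k)'$ is at least the smaller of $q(1)/k$ and $q(\overline\kappa)/k$, both computed with $\kappa=\underline\kappa$. These two numbers are
\[
m(\overline\kappa+1)(\underline\kappa-1)\quad\text{and}\quad
m(\overline\kappa+1)\big[\overline\kappa-1-\overline\kappa(\overline\kappa-\underline\kappa)\big]+\frac{\overline\kappa^2-1}{\overline\kappa}.
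\]
By \eqref{P2}, both exceed $(m-1)(\overline\kappa^2-1)$. In view of \eqref{Phi3}, Lemma \ref{lem_comp} applies with a constant $\zeta$ slightly larger than $\overline\kappa^2-1$. This completes the proof.
\end{proof}

\section{The special case of geodesic balls}\label{sec6}

Put $\kappa_0=\coth r_0$.

\begin{lem}\label{lem_sign}
Let $g_0=g_{-1}$. If $\kappa\geq\kappa_0$, then $z\geq0$ and $S'\geq0$ on $[0,T)$. If $\kappa\leq\kappa_0$, then $z\leq0$ and $S'\leq0$ on $[0,T)$.
\end{lem}

\begin{proof}
Let $\kappa\geq\kappa_0$. By \eqref{st}, $S'\geq0$ as long as $z\geq0$. Suppose that $t_1<T$ is the last time up to which $z\geq0$. For small $\tau>0$, the minimum of $z$ over $\overline M\times[t_1,t_1+\tau]$ is then some $-\epsilon\in(-\frac12,0)$. By \eqref{eqz}, it is attained on $\partial M$, at a time $t'$.

At this time $b_s^2\geq1+(1-\epsilon)b^2$, so $\sqrt{1-\epsilon}\,\beta\geq\sinh(\sqrt{1-\epsilon}\,S)$. Consequently
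\[
\kappa_0\leq\kappa(t')=\sqrt{1-\epsilon+\beta^{-2}}\leq\Theta(1-\epsilon,S(t'))\leq\coth S(t')-c'\epsilon .
\]
On the other hand, \eqref{st} gives $S'\geq-C\epsilon$ on $[t_1,t']$, so $\coth S(t')\leq\kappa_0+C\tau\epsilon$. The constants do not depend on $\tau$, and we reach a contradiction for $\tau$ small.

If $\kappa\leq\kappa_0$, apply the same argument to the maximum $\epsilon>0$ of $z$. It gives $\coth S(t')+c'\epsilon\leq\Theta(1+\epsilon,S(t'))\leq\kappa_0$, while $S(t')\leq r_0+C\tau\epsilon$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ball}(1) and (2)]
First let $\lambda=1$.

If $\kappa\geq\kappa_0$, then $\ell_s\geq1$, so $R=S\leq\ell_\partial$. By \eqref{st}, $S'\geq m(\kappa-\coth S)$. If $S\equiv r_0$, then $T=\infty$ and $\kappa\equiv\kappa_0$, which is excluded. So $R(t_0)>r_0$ for some $t_0$, and \eqref{E} holds.

If $\kappa\leq\kappa_0$, then in the same way $S'\leq m(\kappa-\coth S)$. Suppose $T=\infty$. Then $S(t_0)<r_0$ for some $t_0$, and $S'\leq m(\kappa_0-\coth S(t_0))<0$ afterwards. This contradicts $S>0$.

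For general $\lambda$, write $g(t)=\xi(t)\hat g(\hat t)$, where $e^{2m\hat t}=1+(e^{2mt}-1)/\lambda$. By the scale invariance of the Ricci flow, $\hat g$ solves \eqref{NRF}--\eqref{BC} with initial metric $g_{-1}$ and boundary mean curvature $\xi^{1/2}\eta$. This gives (2). In case (1) we get $\hat R\to\infty$, hence $R\to\infty$, and \eqref{E} follows.
\end{proof}

The example in (3) comes from the second identity in \eqref{ratio}. Under fast oscillation, the growth of $\beta$ is governed by the mean of $\kappa$. The boundary value of $a/b^m$, however, decays according to the mean of $\kappa^2$.

\begin{proof}[Proof of Theorem \ref{thm_ball}(3)]
Let $\phi\geq\kappa_0$ be smooth and $1$-periodic, equal to $\kappa_0$ near $0$, with $\int_0^1\phi=\kappa_0+1$. The number $N=\int_0^1\phi^2$ can be made arbitrarily large. Put $\kappa(t)=\phi(t/\delta^2)$. We will choose first $\phi$ and then $\delta>0$. Constants $C_0$ depend only on $n$ and $r_0$. Constants $C_\phi$ may also depend on $\phi$, but not on $\delta$.

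By part (1), Lemma \ref{lem_sign} and \eqref{up}, we have $T=\infty$, $\beta\to\infty$, $S\geq r_0$, $0\leq z\leq C_\phi$ and $\ell\geq s$. On the collar $\{\sigma\leq r_0/2\}$ it follows that $h_0\leq C_0$ and $h+|\Box\sigma|\leq C_\phi$.

\emph{Step 1: the oscillation is confined to a thin layer.} Let $E=h-h_0\geq0$, which vanishes at the origin and at $t=0$. Put $p=b^{-2}$. By \eqref{eqb} and \eqref{eqh}, $\Box E=\mathcal F(h)$, where
\[
\mathcal F(h)=2(m-1)ph+mh(1-h^2)+\frac{p(2+p)}{h_0^3}h^2-\frac{p((m-1)p+m)}{h_0}.
\]
We have $\mathcal F(h_0)=0$. For $h\geq h_0$, since $m\geq2$,
\[
\mathcal F'(h)\leq\frac h{h_0}\big((2m+2)p-3m(1+p)\big)+m\leq-2m .
\]
Hence $\Box E\leq-2mE$.

In terms of the Fourier coefficients of $\phi$, define
\[
\chi(y,\tau)=\sum_{j\neq0}\hat\phi_j\,e^{2\pi ij\tau-\sqrt{2\pi ij}\,y},\qquad y\geq0,
\]
where the square root has real part $\sqrt{\pi|j|}>1$. Then $\chi_\tau=\chi_{yy}$, $\chi(0,\cdot)=\phi-\kappa_0-1$, and $|\chi|+|\chi_y|\leq C_\phi e^{-y}$. The maximum principle gives $\chi\geq-1$.

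Let $0\leq\vartheta\leq1$ be a cutoff function, equal to $1$ on $[0,r_0/4]$ and to $0$ on $[r_0/2,\infty)$. Set
\[
\bar E=\kappa_0+2+\vartheta(\sigma)\big[\chi(\sigma/\delta,t/\delta^2)-e^{-\sigma/\delta}\big].
\]
Then $\bar E\geq\kappa_0>1$, and $\bar E=\kappa>E$ on $\partial M$. On the collar,
\[
\Box\bar E\geq\big(\vartheta\delta^{-2}-C_\phi\delta^{-1}\big)e^{-\sigma/\delta},
\]
and $\Box\bar E=0$ elsewhere. For $\delta$ small we therefore have $\Box\bar E\geq-1$ everywhere. The maximum principle gives
\[
E\leq\bar E\leq\kappa_0+2+C_\phi e^{-\sigma/\delta}.
\]

\emph{Step 2: the growth of $\beta$.} Take $\delta$ so small that also $C_\phi\delta\leq1$. On the collar, Step 1 gives $\log(\beta/b)=\int_0^\sigma h\,d\sigma\leq C_0$. Hence $\beta^m\leq C_0\Phi_m$. By \eqref{Phi1},
\[
\Phi_m'\leq2m\kappa\beta^m\leq C_0\kappa\,\Phi_m .
\]
Since $\kappa$ has mean $\kappa_0+1$, we obtain $\log\beta\leq C_0t+C$, where $C_0$ is independent of $\phi$. We now fix $\phi$ so that, with this $C_0$,
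\begin{align}\label{Nbig}
(m-1)(N-\kappa_0^2-1)\geq C_0,
\end{align}
and then fix $\delta$ as above.

\emph{Step 3: a collar escapes.} Since $z\geq0$ and $\kappa'$ is bounded, \eqref{eqW} and \eqref{Wb} show that $W$ is bounded for all time. By \eqref{spat}, $z_s$ is then bounded on the collar. So there is $d\in(0,r_0/2)$ such that, for all $t$,
\[
z\geq z_\partial-1\geq\kappa^2-\kappa_0^2-1\quad\text{on }\{\sigma\leq d\}.
\]
Let $r\in(r_0-d,r_0)$, and suppose that $\sigma(r,\cdot)\leq d$ on $[0,t]$. For $x\in[r,r_0]$, \eqref{ratio} and \eqref{Nbig} give
\[
a(x,t)\leq C\beta(t)^m\,e^{-m(m-1)(N-\kappa_0^2-1)t}\leq C_1,
\]
with $C_1$ independent of $r$ and $t$. Thus $\sigma(r,t)\leq C_1(r_0-r)$.

If $C_1(r_0-r)<d$, it follows by continuity that $\sigma(r,t)<d$ for all $t$. By Step 2, $b(r,t)\geq c'\beta(t)\to\infty$. Hence $r_*\leq r<r_0$.
\end{proof}

\section{The case of convergent boundary data}\label{sec7}

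\begin{proof}[Proof of Theorem \ref{thm_tri}]
The three alternatives exclude each other. If $T<\infty$, then (1) holds by Theorem \ref{thm_exist}. If \eqref{E} holds, then (3) holds by Theorem \ref{thm_main}. So assume that $T=\infty$ and that \eqref{E} fails. Then $\limsup R\leq R_\infty$. Let $\kappa_\infty=\eta_\infty/m$ and $\epsilon(t)=\max\{0,\max z(\cdot,t)\}$.

\emph{Step 1: $\epsilon\to0$.} Let $\kappa_\infty<\infty$. By \eqref{up}, it suffices to rule out $\omega:=1+\limsup z_\partial>1$. In that case choose $t_j\to\infty$ with $z_\partial(t_j)\to\omega-1$. Then $\epsilon(t_j)\to\omega-1$ as well. By Lemma \ref{lem_R}(2),
\begin{align}\label{Th}
\Theta(1+\epsilon,R)^2\leq1+\epsilon+\beta^{-2}=\kappa^2+\epsilon-z_\partial .
\end{align}
Along $t_j$ this gives $\Theta(\omega,R_\infty)\leq\kappa_\infty=\Theta(1,R_\infty)$, a contradiction.

Let $\kappa_\infty=\infty$. If $z_\partial=\epsilon>0$ at a late time, then \eqref{Th} gives $\coth R<\kappa$ at that time. This implies \eqref{E}, because $\kappa$ is non-decreasing. So a positive maximum of $z$ is attained only in $M$, and \eqref{eqz} gives $\epsilon'\leq-2m\epsilon$ almost everywhere.

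\emph{Step 2: $S\to R_\infty$.} We have $\kappa-\coth\ell_\partial\leq\epsilon$, so $\limsup\ell_\partial\leq R_\infty$. Also
\[
(h-h_0)(h+h_0^{-1})\leq\epsilon+\ell_s-1,\qquad\ell_s\leq1+\epsilon .
\]
Thus \eqref{st} gives
\begin{align}\label{Sprime}
\frac{S'}m\leq\kappa-\coth\ell_\partial+\ell_\partial-(1-\epsilon)S\leq\kappa-\coth\ell_\partial+2\epsilon S .
\end{align}
The first inequality implies $\limsup S\leq R_\infty$. This proves (2) when $\kappa_\infty=\infty$.

Let $\kappa_\infty<\infty$, and fix $\delta>0$. Since $\ell_\partial\leq(1+\epsilon)S$, the second inequality gives $S'\leq-c'(\delta)<0$ at all late times at which $S\leq R_\infty-\delta$. As $S$ stays positive, there can be no such time. Hence $S\to R_\infty$.

\emph{Step 3: $z\to0$.} Integrating \eqref{Sprime} over $[t,t+1]$, and using $\kappa-\coth\ell_\partial\leq\epsilon$, we get
\[
\int_t^{t+1}|\coth\ell_\partial-\kappa|\to0 .
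\]
So for each large $t$ there is $t'\geq t$ with $t'-t=o(1)$ and $\ell_\partial(t')=R_\infty+o(1)$. At time $t'$ we have $\ell\geq\ell_\partial-(1+\epsilon)\sigma\geq s-o(1)$.

Since $S$, $\beta$ and $b_s$ are bounded, \eqref{Phi1} gives $\Phi_2'\leq C$. Therefore
\[
\Phi_2(t)\geq\Phi_2(t')-o(1)\geq\int_0^{R_\infty}\sinh^2s\,ds-o(1).
\]
But $b\leq\min\{\beta,\sinh((1+\epsilon)s)\}$ at time $t$. This forces $\liminf\beta\geq\sinh R_\infty$.

Thus $\beta\to\sinh R_\infty$ and $z_\partial\to0$. By Step 1 and Lemma \ref{lem_low}(3), $z\to0$ uniformly. Since $b_s^2=1+(1+z)b^2$, alternative (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
Let $k=\frac12(m+\sqrt{m^2+8m})>m$ be the positive root of $k^2=km+2m$. Then $c_n=\frac m{2(k+m)}$. For this $k$, the polynomial in \eqref{Phi2} is
\[
q(h)=k(k+m)(\kappa-1)h-(k^2-m)(h-1)^2 .
\]
With $X=\Phi_k^{2/k}$, we therefore have
\begin{align}\label{X}
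\frac{X'}X=2(k+m)(\kappa-1)\langle h\rangle-\frac{2(k^2-m)}k\langle(h-1)^2\rangle-2(m-1)\langle b^{-2}\rangle .
\end{align}

(1) Suppose $T=\infty$. For large $t$ we have $2(k+m)(\kappa-1)\leq1/t$. Since $h>0$, completing the square in \eqref{X} gives
\[
X'/X\leq t^{-1}+Ct^{-2}-2\beta^{-2}.
\]
So $Y=t^{-1}e^{C/t}X$ satisfies $Y'\leq-2\beta^{-2}Y$. In particular, $Y$ is bounded.

By \eqref{up}, $b_s\leq C(1+\beta)$, so $\Phi_k\geq c'\beta^{k+1}/(1+\beta)$. With $\alpha=k/(k+1)$ this gives
\[
\beta^2\leq C(X+X^\alpha)\leq C\,t\,Y^\alpha .
\]
Hence $(Y^\alpha)'\leq-c'/t$ for all large $t$, which contradicts $Y>0$.

(2) Let $\mu=c/c_n>1$ and $\kappa_*(t)=1+c/(mt)$. Start with admissible data as in Lemma \ref{lem_every}, with $\kappa=\kappa_1$ on $[t_0,\infty)$. For large $N$, modify $\kappa$ smoothly after time $N$ so that $\kappa_*\leq\kappa\leq\kappa_1$ on $[N,N+1]$ and $\kappa=\kappa_*$ on $[N+1,\infty)$. Until the last paragraph, constants do not depend on $N$.

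By Theorem \ref{thm_exist}, $R(N)\geq\delta N$. For large $N$ we have $\coth(\delta N)<\kappa_*(2N)$. By Lemma \ref{lem_R}(1), it follows that $T>2N$, $z_\partial>0$ on $[t_0,2N]$, and $\beta(2N)\geq\sinh(\delta N)$.

Let $[2N,T_1)\subseteq[0,T)$ be the maximal interval on which $\beta^2>mt/c$. On it, $z_\partial>0$. We apply Lemma \ref{lem_low}(2) from time $t_0$, and \eqref{up} from time $N+1$ with $\zeta=\kappa_*^2-1+Ce^{-2m(t-N)}$. This gives
\begin{align}\label{zslow}
-Ce^{-2mt}\leq z\leq\frac{2c}{mt}+\frac C{t^2}\qquad\text{on }[2N,T_1).
\end{align}
Since $|h-1|\leq|z|+b^{-1}$, formulas \eqref{X} and \eqref{Phi3} yield
\[
X'\geq\Big(\frac\mu t-\frac C{t^2}\Big)X-C,\qquad\text{and so}\qquad\big(t^{-\mu}e^{-C/t}X\big)'\geq-Ct^{-\mu}.
\]
We integrate from $2N$, use $\mu>1$, and recall that $X$ is comparable to $\beta^2$. For $N$ large,
\[
\beta^2\geq\Big(\frac t{2N}\Big)^\mu\big(c'e^{2\delta N}-CN\big)\geq N^2\Big(\frac t{2N}\Big)^\mu\geq\frac{2mt}c\qquad\text{on }[2N,T_1).
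\]
Therefore $T_1=T$, and $T=\infty$ by Theorem \ref{thm_exist}.

Now fix $N$, and put $\zeta=\frac\mu{2mt}$. Then $\zeta=\frac{k+m}{m}\cdot\frac c{mt}$ with $\frac{k+m}m>2$. So \eqref{zslow} gives $z\leq\zeta$ for large $t$. Moreover, $\log\beta\geq\frac\mu2\log t-C\geq mZ-C$. Lemma \ref{lem_comp} applies with $\nu=m$, and this completes the proof.
\end{proof}

\end{document}
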